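\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\def\Sym{\mathfrak{S}}
\def\qed{\hfill\rule{4pt}{7pt}\medskip}
\def\pf{\noindent{\it Proof.}\ }
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\nf}{\mathrm{nf}}

\begin{document}

\begin{center}
{\large\bf Red-Blue Walks and the Noonan--Zeilberger Conjecture\\ for Two-Layer Patterns}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider permutations with a prescribed number of occurrences of a two-layer pattern
\[
\tau=a\cdots 2\,1\;(a+c)\cdots(a+2)(a+1).
\]
We prove that, for all $a$, $c$ and $r$, the number of permutations of length $n$ with exactly $r$ occurrences of $\tau$ is P-recursive in $n$. This establishes the Noonan--Zeilberger conjecture for these patterns, and in particular for $1432$ and $2143$. The proof encodes a permutation as a walk on pairs of partitions, which resembles Chen's red-blue encoding of $1234$-avoiding permutations. We decompose this walk into a core, which carries all the occurrences, and a bounded number of inserted words. The inserted words are counted by means of a cyclic local rule and an interlacing property of optimal non-intersecting paths. The cores are reduced by Knuth equivalence to integer matrices of bounded size.
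\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$ and let $\Sym_n$ be the set of permutations of $[n]$. An \emph{occurrence} of a pattern $\tau$ in $\pi\in\Sym_n$ is a subsequence of $\pi$ whose entries are in the same relative order as those of $\tau$. Let $s_{\tau,r}(n)$ be the number of permutations in $\Sym_n$ with exactly $r$ occurrences of $\tau$. A sequence is \emph{P-recursive} if it satisfies a nontrivial linear recurrence with polynomial coefficients.

In 1996, Noonan and Zeilberger \cite{NZ} conjectured that $s_{\tau,r}(n)$ is always P-recursive. The version of their conjecture for finite sets of patterns was disproved by Garrabrant and Pak \cite{GP}, and one would like to know for which single patterns it holds. B\'ona \cite{Bona} proved it for $132$ and all $r$; see also Mansour and Vainshtein \cite{MV}, and Fulmek \cite{Fulmek} for $123$. For longer monotone patterns, Nakamura and Zeilberger \cite{NaZ} gave polynomial-time algorithms. B\'ona and Burstein \cite{BB} and Waite \cite{Waite} obtained growth estimates for monotone and related patterns. Conway and Guttmann \cite{CG} studied the seven symmetry classes of length four numerically.

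Let $J_m=m\cdots21$. A \emph{two-layer pattern} $J_a\oplus J_c$ consists of a decreasing sequence of length $a$ followed by a decreasing sequence of $c$ larger entries. For these patterns the case $r=0$ follows from the results of Gessel \cite{Gessel} and of Backelin, West and Xin \cite{BWX}. To our knowledge, no case with $r\ge1$ and $a+c\ge4$ was known. We settle all of them.

\begin{thm}\label{thm:main}
For $a,c\ge1$, $r\ge0$ and $\tau=J_a\oplus J_c$, the sequence $s_{\tau,r}(n)$ is P-recursive.
\end{thm}

Taking complements gives the following consequence. The six patterns named in it form the classes III and IV of \cite{CG}.

\begin{cor}
The Noonan--Zeilberger conjecture holds for every non-monotone cyclic shift of $12\cdots k$ or $k\cdots21$. In particular, it holds for $1432$, $2341$, $3214$, $4123$, $2143$ and $3412$.
\end{cor}

Our encoding resembles a construction of Chen \cite{Chen}, whose colors and terminology we borrow. There a $1234$-avoiding permutation is described by a position word and a value word, and the two words are interleaved at the entries of rank $2$. The result is a single path, with blue steps for positions and red steps for values, along which two counters stay nonnegative. The same paper counts related objects by contracting them to cores. We interleave along a staircase adapted to $\tau$, keep track of two partitions, and then contract to a core. Some terminology is needed to state the steps.

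We use \emph{red} letters $R_x$ and \emph{blue} letters $B_x$, where the \emph{index} $x$ is one of $1,2,\ldots$ or $\bar1,\bar2,\ldots$. They act on pairs $(\lambda,\mu)$ of integer partitions as follows.
\[
\begin{array}{c|c|c}
 &\text{add a box to row }i&\text{remove a box from row }i\\ \hline
\lambda&R_i&B_i\\
\mu&B_{\bar i}&R_{\bar i}
\end{array}
\]
A \emph{red-blue walk}, or simply a \emph{walk}, is a word which, read from left to right, leads from $(\varnothing,\varnothing)$ back to $(\varnothing,\varnothing)$ through pairs of partitions.

Until the final proof, we fix $a\ge1$, $c\ge2$, $r\ge0$ and $\tau=J_a\oplus J_c$. Put $*=\overline{a-1}$ if $a\ge2$, and $*=1$ if $a=1$. A word is \emph{regular} if it has no index $\bar i$ with $i\ge a$ and each of its factors of the form $R_xB_y$ equals $R_*B_*$. A regular word is \emph{plain} if it has no unbarred index $i\ge c$.

Given a word $u$, apply the rules
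\begin{equation}\label{eq:rules}
R_iB_j\to B_jR_i\quad(i\ne j),\qquad
R_{i+1}B_{i+1}\to B_iR_i,\qquad
R_1B_1\to\varnothing
\end{equation}
to its subword of unbarred letters for as long as possible. Two left sides cannot overlap, so the result is well defined. It has the form $p^+q^+$ with $p^+$ blue and $q^+$ red. The same rules, with the colors exchanged, turn the subword of barred letters into a word $q^-p^-$ with $q^-$ red and $p^-$ blue. The \emph{normal form} of $u$ is
\[
\nf(u)=p^+q^+q^-p^-.
\]

Order the indices by $1<2<\cdots<\bar2<\bar1$. Two blue words are \emph{equivalent} if their index words are Knuth equivalent. Two red words are \emph{equivalent} if their reversed index words are Knuth equivalent. We regard the \emph{class} of such a word as an integer vector, namely the list of multiplicities of the indices in the rows of the insertion tableau.

A subset of $\mathbb Z^m$ is \emph{semilinear} if it can be defined from linear inequalities with integer coefficients by Boolean operations and quantifiers over $\mathbb Z$. A function is semilinear if its graph is. A \emph{multinomial sum} is an integer linear combination of functions
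\begin{equation}\label{eq:msum}
v\longmapsto\sum_{w\in\mathbb N^l:\ (v,w)\in E}m(w).
\end{equation}
Here $E$ is semilinear, there are finitely many $w$ for each $v$, and $m(w)$ is a product of multinomial coefficients in disjoint groups of coordinates of $w$. By definition, multinomial sums are closed under products, semilinear substitutions, and finite summation over a range that depends semilinearly on the remaining variables.

Theorem \ref{thm:main} rests on the next three results.

\begin{thm}\label{thm:encoding}
For $n\ge0$, there is an explicit bijection between $\Sym_n$ and the regular walks of length $2n$.
\end{thm}

\begin{thm}\label{thm:core}
The permutations $\pi$ with exactly $r$ occurrences of $\tau$ are in bijection with the tuples $(\Sigma,\rho,u_1,\ldots,u_g)$, where $\Sigma$ is one of finitely many skeletons, $\rho$ is a core for $\Sigma$, and each $u_j$ is a nonempty plain word whose first and last letters are prescribed by $\Sigma$ and whose normal form is prescribed by $\rho$. Moreover,
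\[
2|\pi|=2|\rho|+\sum_{j=1}^g\bigl(|u_j|-|\nf(u_j)|\bigr).
\]
Skeletons and cores are introduced in Section \ref{sec:core}.
\end{thm}

\begin{thm}\label{thm:plain}
Fix a first letter and a last letter. The number of plain words with these end letters, with length $m$, and with given classes of $p^+,q^+,q^-,p^-$ is a multinomial sum in $m$ and the four classes.
\end{thm}

Section \ref{sec:encoding} proves Theorem \ref{thm:encoding} by means of growth diagrams. Section \ref{sec:core} gives the decomposition of Theorem \ref{thm:core}. Section \ref{sec:plain} proves Theorem \ref{thm:plain}, which is the main enumerative step. Section \ref{sec:main} sums over the cores and completes the proof of Theorem \ref{thm:main}.

\section{A proof of Theorem \ref{thm:encoding}}\label{sec:encoding}

The \emph{shape} of a word is its Robinson--Schensted shape. For a partition $\nu$, let $\ell(\nu)$ be its number of rows and $f^\nu$ its number of standard tableaux. We use the following classical facts; see \cite{Fulton} for the first two and \cite{Haiman} for the third.
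\begin{itemize}
\item[(K1)] (Greene's theorem.) If a word has shape $\nu$, then $\nu_1+\cdots+\nu_k$ is the largest size of a union of $k$ weakly increasing subsequences, and $\ell(\nu)$ is the largest length of a strictly decreasing subsequence.
\item[(K2)] The recording tableau gives a bijection from a Knuth class of shape $\nu$ to the standard tableaux of shape $\nu$. Knuth equivalence is preserved by concatenation, by restriction to an interval of letters, and by reversing both the word and the alphabet. Inverting a permutation exchanges its two tableaux.
\item[(K3)] Let $y_i$ be the row containing $i$ in the recording tableau of a permutation. An elementary Knuth move applies to the permutation in positions $i,i+1,i+2$ if and only if one applies to $y_{i+2}y_{i+1}y_i$, and the effect of the former on the word $\cdots y_2y_1$ is the latter.
\end{itemize}

Draw $\pi\in\Sym_n$ in an $n\times n$ grid, with a \emph{dot} in the square in column $i$ and row $\pi_i$. For a lattice point $z\in\{0,\ldots,n\}^2$, let $\NE(z)$ and $\SW(z)$ be the sets of dots northeast and southwest of $z$. Denote their shapes by $\lambda(z)$ and $\mu(z)$, respectively.

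A \emph{staircase} $\Gamma$ is a path of south and east steps from $(0,n)$ to $(n,0)$. A south step passes a row and an east step passes a column, so every dot has two steps. At each step, exactly one of $\lambda$ and $\mu$ changes, by one box. Recording these changes gives a walk $W(\pi,\Gamma)$, in which the south steps are red and the east steps are blue. A dot northeast of $\Gamma$ has two unbarred steps, with the red one first. A dot southwest of $\Gamma$ has two barred steps, with the blue one first.

A \emph{corner} is a south step followed by an east step. If $z$ is its middle vertex, then $z+(1,1)$ is its \emph{apex}. A lattice point is \emph{beyond} $\Gamma$ if it is not weakly southwest of any vertex of $\Gamma$. Equivalently, it is weakly northeast of an apex.

\begin{lem}\label{lem:growth}
The map $(\pi,\Gamma)\mapsto W(\pi,\Gamma)$ is a bijection onto the walks of length $2n$. The way in which the dots pair up the unbarred steps depends only on the unbarred subword, and likewise for the barred steps. If $\Gamma$ is rerouted through the apex of a corner, then the letters of the corner change by
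\begin{equation}\label{eq:flip}
\begin{aligned}
R_xB_y&\to B_yR_x\quad(x\ne y),&\qquad R_{i+1}B_{i+1}&\to B_iR_i,\\
R_1B_1&\to B_{\bar1}R_{\bar1},& R_{\bar i}B_{\bar i}&\to B_{\overline{i+1}}R_{\overline{i+1}}.
\end{aligned}
\end{equation}
The case $R_1B_1$ occurs exactly when both steps belong to the same dot.
\end{lem}

\pf We use Fomin's growth diagrams in the form given in \cite[Section 2]{Kratt}. They give a bijection between placements of dots in a Ferrers board, at most one in each row and column, and sequences of partitions along the border of the board. Such a sequence starts and ends with $\varnothing$, grows by at most one box along steps of one direction, and shrinks by at most one box along steps of the other. Each partition is the shape of the dots in the corresponding rectangle. A step changes nothing exactly when its row or column is empty, and empty rows and columns may be deleted.

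Apply this to the two boards into which $\Gamma$ cuts the grid. The two placements form a permutation exactly when precisely one of the two partitions changes at each step. This gives the first two assertions. The remaining ones are Fomin's backward local rules for $\lambda$ together with his forward local rules for $\mu$. \qed

\noindent\textbf{Proof of Theorem \ref{thm:encoding}}

\pf The set of lattice points $z$ with $\ell(\mu(z))<a$ contains the west and south sides of the grid, and it is closed under moving south or west. Let $\Gamma(\pi)$ be the highest staircase in this set. A staircase equals $\Gamma(\pi)$ if and only if $\ell(\mu)<a$ at all its vertices and $\ell(\mu)\ge a$ at all its apexes.

The first condition says that no index $\bar i$ with $i\ge a$ occurs. Given this, \eqref{eq:flip} shows that the second condition holds exactly when every corner is $R_*B_*$. By Lemma \ref{lem:growth}, the map $\pi\mapsto W(\pi,\Gamma(\pi))$ is the required bijection. \qed

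Cutting a permutation along a boundary such as $\Gamma(\pi)$ is familiar from the proofs of Wilf-equivalence in \cite{BWX,Kratt}.

\begin{example}
For $a=c=2$, the permutation $2143$ is encoded by
\[
B_{\bar1}R_1R_2R_{\bar1}B_{\bar1}B_2B_1R_{\bar1}.
\]
For $a=1$ and $c=3$, the permutation $1432$ is encoded by $R_1R_2R_3R_1B_1B_3B_2B_1$.
\end{example}

\section{A proof of Theorem \ref{thm:core}}\label{sec:core}

Call a vertex $z$ of a staircase \emph{heavy} if $\ell(\lambda(z))\ge c$, and \emph{light} otherwise. A \emph{witness} of an occurrence of $\tau$ is a lattice point $z$ such that the first layer lies in $\SW(z)$ and the second lies in $\NE(z)$. Every occurrence has a witness. By (K1), we have the following observation.

\medskip
\noindent\textbf{(O)} If $\ell(\mu)<a$ along a staircase, then every witness $z$ is beyond the staircase, and all vertices of the staircase weakly southwest of $z$ are heavy.

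\begin{lem}\label{lem:contract}
Let $u$ be plain. Then $w'uw''$ is a walk if and only if $w'\nf(u)w''$ is a walk. Suppose that they are walks, encoding $(\pi,\Gamma)$ and $(\rho,\Gamma')$, that they have no index $\bar i$ with $i\ge a$, and that $u$ starts at a light vertex. Then the dots of $\rho$ can be identified with the dots of $\pi$ that do not have both steps in $u$, in such a way that each step of $w'$ and $w''$ keeps its dot and the two permutations have the same occurrences of $\tau$.
\end{lem}

\pf The two sides of each rule in \eqref{eq:rules} apply to the same partitions and have the same effect. For the first rule this holds because unions and intersections of partitions are partitions. For the second rule both sides apply exactly when $\lambda_i>\lambda_{i+1}$, and for the third both sides always apply. Since $\lambda$ and $\mu$ evolve independently, the first assertion follows.

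Apply Lemma \ref{lem:growth} to the dots on one side of $\Gamma$. It shows that each use of a rule either exchanges a red step with a blue step, each keeping its dot, or deletes a dot together with its two steps. Thus passing to $\nf(u)$ deletes the dots with both steps in $u$. The other steps of $u$ are sorted into the groups $p^+,q^+,q^-,p^-$, and the order within each group is kept.

All vertices of $u$ and of $\nf(u)$ are light, since these words have no unbarred index $i\ge c$. Let $z$ be a witness in $\pi$. The vertices of $\Gamma$ weakly southwest of $z$ form a subpath, say from $s$ to $t$. The set $\SW(z)$ consists of the dots with red step after $s$ and blue step before $t$. The set $\NE(z)$ consists of the dots with red step before $s$ and blue step after $t$.

By (O), the factor $u$ lies before $s$ or after $t$. In the first case, a dot of $\SW(z)$ can meet $u$ only in a step of the group $p^-$, and a dot of $\NE(z)$ only in a step of $q^+$. In the second case, the groups are $q^-$ and $p^+$, respectively. So no dot of either set is deleted, and each set keeps its pattern. In $\rho$ the two sets lie southwest and northeast of the lattice point that has the height of $s$ and the abscissa of $t$. Hence every occurrence in $\pi$ is an occurrence in $\rho$. The same argument applies from $\rho$ to $\pi$. \qed

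\begin{lem}\label{lem:heavy}
Suppose that $\pi$ has exactly $r$ occurrences of $\tau$. Then $\Gamma(\pi)$ has at most $r$ corners with a heavy middle vertex, and both steps of such a corner belong to dots of an occurrence. The heavy vertices form a union of at most $2r$ straight segments, and $\ell(\lambda)\le c+r-1$ along $\Gamma(\pi)$.
\end{lem}

\pf Consider such a corner, with apex $z$ and with $\ell\ge c\ge2$ rows in $\lambda$ at its middle vertex. By \eqref{eq:flip}, $\lambda(z)$ also has $\ell$ rows. The set $\SW(z)$ contains $J_a$, whereas this fails for the west and south neighbors of $z$. Hence a copy of $J_a$ in $\SW(z)$ has its top row and its last column at the two steps of the corner. It extends to at least $\binom{\ell}{c}\ge\ell-c+1$ occurrences of $\tau$, and different corners give different occurrences.

Now $\lambda$ weakly grows along red steps, weakly shrinks along blue steps, and is empty at both ends. So from any heavy vertex we reach the middle vertex of a corner, either forwards along red steps or backwards along blue steps, without decreasing $\lambda$. All the assertions follow. \qed

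Call a step \emph{special} if its dot lies in an occurrence of $\tau$, or if exactly one of its endpoints is heavy. Any other step is \emph{heavy} or \emph{light} according to its endpoints. We cut $\Gamma(\pi)$ into \emph{pieces} of three kinds: single special steps, maximal straight runs of heavy steps, and maximal runs of light steps. The word of a light piece is plain.

The \emph{skeleton} of $\pi$ is the list of the kinds of its pieces, together with the letter of each special piece, the color of each heavy piece, and the first and last letters of each light piece. From now on, a skeleton means the skeleton of some permutation with exactly $r$ occurrences of $\tau$. At most $2r(a+c)$ steps belong to dots of occurrences. So by Lemma \ref{lem:heavy} there are finitely many skeletons, and each has the following property.

\medskip
\noindent\textbf{(S)} No two adjacent entries are both light, or both heavy with the same color. If an entry ending in red is followed by an entry beginning in blue, then neither is heavy, and the two letters are $R_*$ and $B_*$.
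\medskip

A \emph{core} for a skeleton $\Sigma$ is a permutation $\rho$ with a staircase divided into straight \emph{blocks}. There is one block for each special or heavy entry of $\Sigma$, and there are four possibly empty blocks for each light entry, all in the order of $\Sigma$. The following conditions are required.
\begin{itemize}
\item[(C1)] A special block consists of the prescribed letter. A heavy block is nonempty, has the prescribed color, and has heavy endpoints. The four blocks of a light entry have light endpoints, and they consist of unbarred blue, unbarred red, barred red and barred blue letters, respectively. At all endpoints of blocks, $\ell(\lambda)\le c+r-1$ and $\ell(\mu)\le a-1$.
\item[(C2)] The permutation $\rho$ has exactly $r$ occurrences of $\tau$, and its special steps are exactly the special blocks.
\end{itemize}
Both $\lambda$ and $\mu$ are monotone along a block. Hence the conditions on numbers of rows in (C1) hold at the interior vertices of the blocks as well.

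\medskip
\noindent\textbf{Proof of Theorem \ref{thm:core}}

\pf Let $\pi$ have exactly $r$ occurrences, skeleton $\Sigma$, and light pieces $u_1,\ldots,u_g$. Replace each $u_j$ by its normal form. By Lemmas \ref{lem:contract} and \ref{lem:heavy}, the result is the walk of a core for $\Sigma$.

Conversely, take a core for $\Sigma$. For each light entry, replace the four blocks by a plain word that has them as its normal form and has the prescribed end letters. By Lemma \ref{lem:contract} this gives a walk, which is regular by (C1) and (S). It therefore equals $W(\pi,\Gamma(\pi))$ for a unique $\pi$. By Lemma \ref{lem:contract} and (C2), $\pi$ has exactly $r$ occurrences and its special steps are the special blocks. By (C1) and (S), its other pieces are the heavy blocks and the inserted words.

The two constructions are thus mutually inverse. Comparing the lengths of the two walks gives the formula for $|\pi|$. \qed

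\begin{example}
Let $\tau=1432$ and $\pi=5714326$. The walk of $\pi$ is
\[
(R_1R_2R_1B_1B_2)\ R_1R_2R_3R_1B_1B_3B_2B_1\ (B_1).
\]
The two factors in parentheses are light pieces, and the other eight steps are special. We have
\[
R_1R_2R_1B_1B_2\to R_1R_2B_2\to R_1B_1R_1\to R_1.
\]
This deletes the entries $5$ and $7$, and the core is $\rho=14325$.
\end{example}

\section{A proof of Theorem \ref{thm:plain}}\label{sec:plain}

We first count plain words according to an invariant $\delta$. We then show that the classes of the normal form can be recovered from the values of $\delta$ on a bounded number of canonically chosen factors.

Let $A$ be a finite totally ordered alphabet. Write a $k$-subset of $A$ as $X=\{X(1)<\cdots<X(k)\}$. For subsets of equal size, put $X\le Y$ if $X(j)\le Y(j)$ for all $j$. Given $S\le T$ and a word $u$ of length $m$, a \emph{schedule} from $S$ to $T$ is a chain
\[
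S\le X_1\le\cdots\le X_m\le T.
\]
It \emph{reads} the $t$-th letter of $u$ if the index of that letter lies in $X_t$. Its \emph{cost} is the number of red letters read minus the number of blue letters read. Let $M_u(S,T)$ be the least cost. Then
\begin{equation}\label{eq:product}
M_{uv}(S,T)=\min_{S\le X\le T}\bigl(M_u(S,X)+M_v(X,T)\bigr).
\end{equation}
Complementation reverses the order on subsets. So if $q$ is a red word over $A$ and $q'$ is its reversal colored blue, then
\begin{equation}\label{eq:complement}
M_q(S,T)=|q|+M_{q'}(A\setminus T,A\setminus S).
\end{equation}
For blue words, $-M$ is the tropical representation of the plactic monoid found by Johnson and Kambites \cite{JK}. Part (4) of the next lemma is theirs, and we include the short verification.

\begin{lem}\label{lem:invariance}
The function $M_u$ is unchanged by each of the following operations on a factor of $u$:
\begin{itemize}
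\item[(1)] replacing $R_xB_y$ by $B_yR_x$, where $x\ne y$;
\item[(2)] replacing $R_yB_y$ by $B_xR_x$, where $y$ is the successor of $x$ in $A$;
\item[(3)] deleting $R_{\min A}B_{\min A}$ or $B_{\max A}R_{\max A}$;
\item[(4)] replacing a word of one color by an equivalent word.
\end{itemize}
\end{lem}

\pf By \eqref{eq:product}, it suffices to treat the factors themselves. If $X\le Y$ and $y\in Y$, let $X^y$ be obtained from $X$ by raising to $y$ its largest element not exceeding $y$. Then $X\le X^y\le Y$.

(1) Take a schedule $X_1\le X_2$ for $R_xB_y$. Replace both sets by $X_1^y$ if $y\in X_2$, and by $X_1$ otherwise. The cost does not increase. For $B_yR_x$, use $X_2$ in the same way, lowering an element to $y$ if $y\in X_1$. So both minima are attained by constant schedules, on which the two costs agree.

(2) Both minima are $0$ or $-1$. A cost of $-1$ for either word requires $S(j)\le x$ and $y\le T(j)$ for some $j$. Conversely, suppose that such a $j$ exists. Go from $S$ to $T$ by raising one element by one place at a time. One of these moves replaces $x$ by $y$, and it gives cost $-1$ for both words.

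(3) The element $\min A$ cannot enter a schedule, and $\max A$ cannot leave it. Hence the least cost is $0$.

(4) By \eqref{eq:complement} we may assume that the word is blue. By reversing the word and the alphabet, it is enough to compare the index words $xzy$ and $zxy$ with $x\le y<z$. Take a schedule $X_1\le X_2\le X_3$ for one of them. We seek a schedule for the other that reads at least as many letters.

It suffices to find one set between $S$ and $X_3$ that contains those of the first two indices which were read, since that set can be used twice. This is immediate if at most one of them was read. If $z\in X_1$ and $x\in X_2$, take $X_1^x$. If $x\in X_1$ and $z\in X_2$, take $X_1^z$, unless $x$ is the element that is raised.

In that last case, $X_1^z$ has no element in $[x,y]$. If $y\in X_3$, raise to $x$ the largest element of $X_1^z$ below $x$. The resulting set contains $x$ and $z$, and it is at most $(X_1^z)^y\le X_3$. If $y\notin X_3$, only two letters were read. We can read $x$ and $y$ in $zxy$ by using $X_1$ twice and then raising $x$ to $y$. \qed

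Now introduce an extra index $0$, and reserve the notation $M$ for the alphabet
\[
A=\{1<\cdots<c-1<0<\overline{a-1}<\cdots<\bar1\}.
\]
Note that $*$ is the cyclic successor of $0$ in $A$. Let $\delta(u)$ be the integer vector consisting of the number of red letters of $u$, the number of blue letters, and all the values $M_u(S,T)$. Its entries are at most $|u|$ in absolute value. By \eqref{eq:product}, $\delta(uv)$ is a semilinear function of $\delta(u)$ and $\delta(v)$.

\begin{lem}\label{lem:count}
The number $V(\delta)$ of plain words $u$ with $\delta(u)=\delta$ is a multinomial sum.
\end{lem}

\pf Let $x^-$ be the cyclic predecessor of $x$ in $A$. The rule
\begin{equation}\label{eq:cyclic}
R_xB_y\longleftrightarrow B_yR_x\quad(x\ne y),\qquad
R_xB_x\longleftrightarrow B_{x^-}R_{x^-}
\end{equation}
is a bijection between red-blue pairs and blue-red pairs of letters over $A$. (It is the usual crystal isomorphism exchanging the vector representation of $\mathfrak{gl}_{|A|}$ with its dual.) By Lemma \ref{lem:invariance}, it preserves $\delta$.

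Fix the numbers of red and blue letters, and take a rectangle with these as its height and width. A \emph{labeling} assigns red letters to the vertical edges and blue letters to the horizontal edges, so that the two southeast routes around each unit square are related by \eqref{eq:cyclic}. Any word along any staircase of the rectangle extends uniquely to a labeling.

For a vertex $z$, let $h(z)$ be the number of letters $R_0$ minus the number of letters $B_0$ on a southeast route from the northwest vertex to $z$. This does not depend on the route. The function $h$ weakly decreases to the north and to the east. The west and north edges of a square have different indices, so
\begin{equation}\label{eq:diagonal}
h(z)-h(z+(1,1))\le1.
\end{equation}

Suppose that $h$ vanishes at the southeast vertex. Then $h\ge0$ on the west and south sides, and $h\le0$ on the north and east sides. Let $\Gamma$ be the highest staircase on which $h\ge0$. A vertex $z$ of $\Gamma$ either lies on the north or east side, or satisfies $h(z+(1,1))<0$. By \eqref{eq:diagonal}, $h=0$ on $\Gamma$, and $h=-1$ at each apex. Thus $\Gamma$ carries no index $0$, and each of its corners corresponds to $B_0R_0$ under \eqref{eq:cyclic}. Its word is therefore plain.

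Conversely, in the labeling generated by a plain word, $h=0$ on its staircase and $h=-1$ at the apexes. So that staircase is $\Gamma$. Reading labelings along the north and east sides now gives a $\delta$-preserving bijection from plain words to the words $pq$ over $A$ in which $p$ is blue, $q$ is red, and the index $0$ occurs equally often in $p$ and $q$.

By Lemma \ref{lem:invariance}, $\delta(pq)$ depends only on the classes of $p$ and $q$. It does so semilinearly. Indeed, the reading word of a tableau is a product of boundedly many powers of letters, and $M$ of the $e$-th power of a letter is $e$ times $M$ of that letter. Finally, a class of shape $\nu$ has $f^\nu$ elements. For $\ell(\nu)\le L$, Frobenius' formula
\begin{equation}\label{eq:frobenius}
f^\nu=\sum_{\sigma\in\Sym_L}\operatorname{sgn}(\sigma)
\binom{|\nu|}{\nu_1-1+\sigma_1,\ldots,\nu_L-L+\sigma_L}
\end{equation}
shows that this is a multinomial sum. Summing over the two classes proves the lemma. \qed

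We turn to the unbarred half of the normal form. Put $d=c-1$, and let $F_u(S,T)$ be the least cost of a schedule in the alphabet $[2d]$. A plain word has no letters with indices $d+1,\ldots,2d$, and its barred letters are never read by such a schedule.

\begin{lem}\label{lem:recover}
For a plain word $u$, the classes of $p^+$ and $q^+$ are semilinear functions of $F_u$.
\end{lem}

\pf Lemma \ref{lem:invariance} gives $F_u=F_{p^+q^+}$. Let $i,k\ge1$ with $i+k-1\le d$. Write $G_{i,k}(v)$ for the total length of the first $k$ rows of the shape of the subword of $v$ with indices at least $i$. Put
\[
S=\{i,\ldots,i+k-1\},\qquad T=\{d+1,\ldots,d+k\}.
\]
We claim that $F_u(S,T)=-G_{i,k}(p^+)$.

By (K1), no schedule reads more than $G_{i,k}(p^+)$ blue letters. To attain this bound, discard the indices less than $i$ and replace $p^+$ by the reading word of its tableau, which lists the rows from last to first. Row $j$ has entries at least $i+j-1=S(j)$. For $j=k,\ldots,1$ in turn, let the $j$-th element of the schedule read row $j$ and then move to $d+j$. No red letter is read afterwards, and the claim follows.

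Next, a schedule starting from $[d]$ does best to stay there throughout $p^+$. Using \eqref{eq:complement} and the preceding calculation, we obtain
\[
F_u([d],[d+k]\setminus S)=|q^+|-|p^+|-G_{i,k}(q')=F_u([d],[d])-G_{i,k}(q'),
\]
where $q'$ is the reversal of $q^+$.

The numbers $G_{i,k}(v)$ give the shapes of the restrictions of $v$ to all final intervals of $[d]$. They determine the insertion tableau obtained after reversing the word and the alphabet, and hence the Knuth class of $v$. By (K1), they are semilinear functions of that class. The inverse of an injective semilinear function is semilinear, so we are done. \qed

For $X\subseteq[2d]$, let $e(X)$ be the number of elements of $X$ greater than $d$. If $u$ is plain, $P\le Q$ and $e(Q)-e(P)\le1$, then
\begin{equation}\label{eq:one-exit}
F_u(P,Q)=
\begin{cases}
M_u\bigl(P\cap[d],\,Q\cap[d]\bigr),&e(Q)=e(P),\\
M_u\bigl(P\cap[d],\,(Q\cap[d])\cup\{0\}\bigr),&e(Q)=e(P)+1.
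\end{cases}
\end{equation}
Indeed, the elements that start beyond $d$ read nothing and can be moved to their final places at once. A single further element that passes beyond $d$ can be represented by the index $0$, which does not occur in $u$.

The alphabet $A$ has only one such unused index, so \eqref{eq:one-exit} does not apply when several elements pass beyond $d$. The next lemma allows us to separate these passages. Its uncrossing argument is standard in last passage percolation; compare \cite{BGHH}.

The coordinatewise maximum and minimum of two schedules from $S$ to $T$ are again schedules, and they have the same total cost as the original two. Hence, for each pair $S\le T$ in $[2d]$, there is a greatest schedule of least cost. We call it the \emph{top schedule}.

\begin{lem}\label{lem:interlace}
Let $X$ be the top schedule from $S$ to $T$, where $|S|=k\ge1$. Let $Y$ be the top schedule from $S\setminus\{\min S\}$ to $T\setminus\{\min T\}$. Then, for every position $t$,
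\[
e(Y_t)\le e(X_t)\le e(Y_t)+1.
\]
\end{lem}

\pf Number the elements of $Y_t$ as $Y_t(2)<\cdots<Y_t(k)$. First, for $2\le j\le k$, replace $X_t(j)$ by the maximum and $Y_t(j)$ by the minimum of these two numbers. This gives two schedules with the same boundary conditions and the same total cost as $X$ and $Y$. Both must have least cost. Since $X$ is greatest, $Y_t(j)\le X_t(j)$.

Next, replace $X_t(j-1)$ by the minimum and $Y_t(j)$ by the maximum of these two numbers. This again gives two schedules with the same total cost. The boundary conditions hold because $S(j-1)<S(j)$ and $T(j-1)<T(j)$. Since $Y$ is greatest, $X_t(j-1)\le Y_t(j)$. Thus $X_t$ and $Y_t$ interlace, and the inequalities follow. \qed

All of this has a counterpart for the barred half, with $d=a-1$; there is nothing to do if $a=1$. To obtain it, exchange the colors and reverse the order of $A$. If the sets of a schedule are also complemented, its cost changes only by the difference between the numbers of blue and red letters. Therefore $\delta$ of the transformed word is a linear function of $\delta(u)$. In particular, the counterpart of \eqref{eq:one-exit} is also expressed by $\delta(u)$.

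Let $u$ be a plain word of length $m\ge1$. A position $t$ is \emph{critical} if $t\in\{1,m\}$, or if $e(X_t)\ne e(X_{t+1})$ for some top schedule $X$ of either half. Since $e$ weakly increases along a schedule, the number of critical positions is bounded in terms of $a$ and $c$. The \emph{canonical factorization} of $u$ consists of the single letters at critical positions and the maximal nonempty factors between them.

\begin{lem}\label{lem:canonical}
Fix $N$, and let $u=v_1\cdots v_N$ be a factorization of a plain word into nonempty words. Whether it is canonical is decided by a semilinear condition on $\delta(v_1),\ldots,\delta(v_N)$. If it is canonical, then the four classes of $\nf(u)$ are semilinear functions of these vectors.
\end{lem}

\pf First check that $v_1$ and $v_N$ are single letters. Let $t_j$ be the first position of $v_j$. For each half, we treat the pairs $S\le T$ in order of increasing size. We shall either reject the factorization or verify that $e$ of the top schedule is constant on each factor. For empty sets this is trivial.

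Let $X$ be the top schedule from $S$ to $T$, and suppose that all smaller pairs have been verified. By Lemma \ref{lem:interlace}, $e(X_t)$ varies by at most one on each factor. A \emph{plan} is a chain
\[
S\le P_1\le Q_1\le\cdots\le P_N\le Q_N\le T
\quad\text{with}\quad e(Q_j)-e(P_j)\le1.
\]
Define its cost to be $\sum_jF_{v_j}(P_j,Q_j)$. There are boundedly many plans. By \eqref{eq:one-exit}, their costs are linear functions of the vectors $\delta(v_j)$.

Each plan yields a schedule for $u$ of the same cost, whose set at position $t_j$ is at least $P_j$. On the other hand, the sets of $X$ at the first and last positions of the factors form a plan of cost at most $F_u(S,T)$. Hence the least cost of a plan is $F_u(S,T)$. Since $X$ is the greatest schedule of least cost, we also have
\[
e(X_{t_j})=\max\{e(P_j):\text{the plan has least cost}\}.
\]
Thus $F_u(S,T)$ and the numbers $e(X_{t_j})$ are computed semilinearly.

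Now suppose that $e(X_{t_j})\ne e(X_{t_{j+1}})$. Then $v_j$ contains a critical position. If $|v_j|>1$, reject the factorization, which cannot be canonical. Otherwise mark $v_j$. If there is no rejection, then $e(X_t)$ is constant on each factor, and we proceed to the next pair.

If all pairs pass, mark also $v_1$ and $v_N$. The marked factors are then exactly the critical positions. The factorization is canonical if and only if no two adjacent factors are unmarked. The whole procedure uses a bounded number of additions and comparisons, so the condition is semilinear. It also computes $F_u$ for both halves, and Lemma \ref{lem:recover} gives the classes. \qed

\noindent\textbf{Proof of Theorem \ref{thm:plain}}

\pf Count the plain words by their canonical factorizations $v_1\cdots v_N$, where $N$ is bounded. A single letter is determined by its vector $\delta$. So, by Lemma \ref{lem:canonical}, all the requirements of the theorem form a semilinear condition on $m$, the four classes and the vectors $\delta(v_j)$. It remains to count the tuples of plain words with given vectors $\delta(v_j)$ whose concatenation is plain.

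The concatenation is plain unless, at some junction, a word ending in $R_x$ meets a word beginning in $B_y$ with $(x,y)\ne(*,*)$. Apply inclusion-exclusion to these events. In each term the factors are chosen independently. Some are required to begin with a given blue letter, to end with a given red letter, or both.

After removing the required letters we are left with an arbitrary plain word, because a blue letter at the front or a red letter at the end creates no corner. By \eqref{eq:product}, the number of choices for each factor is therefore a sum of values of $V$ over a finite semilinear range. Lemma \ref{lem:count} completes the proof. \qed

\section{A proof of Theorem \ref{thm:main}}\label{sec:main}

Fix a skeleton $\Sigma$, and consider a permutation $\rho$ with a staircase divided into blocks of the colors required by $\Sigma$. A blue block determines a \emph{band} of consecutive columns, and a red block determines a band of consecutive rows. The bands cut the diagram into \emph{cells}, whose vertices we call \emph{grid points}. A cell in which two special bands meet is \emph{pinned}, and so is its dot if it has one.

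Take a rectangle formed by cells, and remove any set of pinned cells from it. The \emph{profile} of $\rho$ lists the shape of the dots in each region obtained in this way.

\begin{lem}\label{lem:profile}
The property of being a core for $\Sigma$ is a fixed Boolean combination of linear conditions on the profile.
\end{lem}

\pf Condition (C1) concerns only $\lambda$ and $\mu$ at the endpoints of the blocks. For example, a block is unbarred exactly when $|\mu|$ is the same at both ends. These shapes belong to the profile, so we may assume that (C1) holds.

We claim that if some occurrence contains an unpinned dot, then some such occurrence has a grid point as a witness. If the second layer consists of pinned dots, take the southwest vertex of its bounding rectangle. Otherwise let $z$ be any witness. By (O), there is a corner with three heavy vertices whose apex $z'$ is weakly southwest of $z$. By (C1) and (S), this corner consists of two special blocks $R_*$ and $B_*$. Hence $z'$ is a grid point, and $\SW(z')$ contains $J_a$ by \eqref{eq:flip}. Together with the given second layer, this proves the claim.

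For a grid point $z$, the set $\SW(z)$ contains a copy of $J_a$ with an unpinned dot if and only if it still contains $J_a$ after the removal of all but at most $a-1$ suitably chosen pinned dots. By (K1), this is read from the profile. The same holds for $\NE(z)$ and $J_c$. Thus the profile decides whether every occurrence consists of pinned dots.

If this is not so, then (C2) fails. If it is so, then the occurrences are determined by which pinned cells are occupied, and (C2) is again read from the profile. \qed

For a blue block $X$, let $Q_X$ be the recording tableau of the factor of $\rho$ in its band. For a red block, use the corresponding factor of $\rho^{-1}$. To \emph{rearrange} $X$ is to replace this factor by a Knuth equivalent one. By (K2), there is exactly one rearrangement for each standard tableau with the shape of $Q_X$. A similar use of Knuth equivalence within bands appears in \cite{PSY}.

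\begin{lem}\label{lem:rearrange}
Rearranging a block $X$ of a core preserves the profile, the tableaux $Q_Y$ for $Y\ne X$, and the letters of the walk outside $X$. If $X$ belongs to a light entry, then its word runs exactly once through its class as the rearrangement varies.
\end{lem}

\pf By symmetry, suppose that $X$ is blue. We may assume that it is not special, so its band has no pinned dot. Each region in the profile either misses the band or meets it in all its columns and an interval of rows. By (K2), the Knuth class of the dots in the region is unchanged. The same reasoning applies to $\NE(z)$ and $\SW(z)$ for each vertex $z$ of the staircase that is not interior to $X$. So the letters outside $X$ are unchanged.

The tableaux of the other blue blocks are clearly unchanged. For a red block $Y$, the tableau $Q_Y$ is, up to a shift of entries, the insertion tableau of the restriction of $\rho$ to the rows of $Y$. It is unchanged by (K2).

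Now let $X$ consist of barred blue letters, and let $z$ be its last vertex. The dots of $X$ are the last dots of $\SW(z)$. The word of $X$ lists the rows of the corresponding entries in the recording tableau of $\SW(z)$. By (K3), elementary Knuth moves in the band correspond exactly to elementary equivalences of this word. Hence every word in its class is obtained. It is obtained only once, since the walk determines the permutation. The other three types of block follow by transposing the diagram and rotating it through $180^\circ$. \qed

Call a core \emph{standard} if every $Q_X$ is filled with $1,2,3,\ldots$ row by row.

\begin{lem}\label{lem:standard}
The standard cores for $\Sigma$ are parametrized by a semilinear set of nonnegative integer matrices of fixed size. The shapes of the tableaux $Q_X$, and the classes of the words of the blocks in light entries, are semilinear functions of the matrix.
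\end{lem}

\pf The dots of a band lie in $\NE(z)\cup\SW(z')$, where $z$ and $z'$ are the endpoints of its block in a suitable order. By (C1) and (K1), $Q_X$ has at most $L=a+c+r-2$ rows. Divide each band into $L$ possibly empty \emph{strips}, one for each row of $Q_X$. In a standard core, the dots of each strip form an increasing sequence. So the core is determined by the matrix that counts the dots in the intersections of the strips. Conversely, every nonnegative integer matrix of this size defines a unique permutation with increasing strips, together with a staircase divided into blocks.

The dots in a chain of intersections going weakly northeast form an increasing sequence, and every increasing sequence lies in such a chain. By (K1), for any union of intersections, the partial sums of its shape are maxima of finitely many linear forms in the matrix entries. The shape is therefore semilinear.

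By Lemma \ref{lem:profile}, being a core is thus a semilinear condition. So is being standard with the given strips: for each band and each $j$, the shape of its first $j$ strips must be the list of their sizes. Finally, for a block in a light entry, the letters along one strip have monotone indices. Their multiplicities are given by the change in $\lambda$ or $\mu$ across the strip. Another application of (K1), to the restrictions of the word to initial intervals of the alphabet, shows that its class is semilinear. \qed

\begin{lem}\label{lem:precursive}
A multinomial sum in one variable $n\ge0$ is P-recursive.
\end{lem}

\pf We use two known results. A semilinear subset of $\mathbb N^{l+1}$ is a finite union of translates of finitely generated monoids, and it has a rational generating function; see \cite{Woods}. Hadamard products and diagonals of D-finite power series are D-finite \cite{Lipshitz}.

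It suffices to treat one sum \eqref{eq:msum}, with $v=n$. There are finitely many $w$ for each $n$, so every nonzero generator of the monoids has a positive $n$-coordinate. Hence there is an integer $C\ge1$ such that $w_i\le C(n+1)$ for all $(n,w)\in E$. The series
\[
\sum_{(n,w)\in E}x^{C(n+1)}y^w
\qquad\text{and}\qquad
\frac1{1-x}\sum_{w\in\mathbb N^l}m(w)y^w
\]
are rational. Take their Hadamard product, multiply it by $\prod_i(1-y_i)^{-1}$, and take the complete diagonal. This gives a D-finite series in one variable, whose coefficient in degree $C(n+1)$ is the given sum. A subsequence of a P-recursive sequence along an arithmetic progression is P-recursive, and the lemma follows. \qed

\noindent\textbf{Proof of Theorem \ref{thm:main}}

\pf If $a=c=1$, then $s_{\tau,r}(n)$ is the coefficient of $t^r$ in $\prod_{i=1}^n(1-t^i)/(1-t)$, which is a polynomial in $n$ for $n\ge r$. Rotation through $180^\circ$ exchanges $a$ and $c$, so in all other cases we may assume that $c\ge2$.

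Fix a skeleton $\Sigma$ with $g$ light entries. Rearranging the blocks one at a time, in a fixed order, gives a bijection between the cores for $\Sigma$ and the standard cores equipped with a standard tableau of the appropriate shape for each block. This follows from Lemmas \ref{lem:profile} and \ref{lem:rearrange}. For a fixed standard core, the words of the blocks in light entries run independently through their classes. A heavy block $X$ whose tableau has shape $\nu(X)$ contributes $f^{\nu(X)}$ choices.

Let $\kappa_j(\rho)$ be the four classes of the $j$th light entry of $\rho$. Let $N_j(m,\kappa)$ be the number in Theorem \ref{thm:plain} for the end letters prescribed by that entry. Theorem \ref{thm:core} now gives
\[
s_{\tau,r}(n)=\sum_{\Sigma}\ \sum_{\rho\ \mathrm{standard}}\ \sum_{m_1,\ldots,m_g}\
\prod_{X\ \mathrm{heavy}}f^{\nu(X)}\ \prod_{j=1}^gN_j\bigl(m_j,\kappa_j(\rho)\bigr).
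\]
Here each $m_j$ is at least the total length of the four blocks of the $j$th light entry, and the $m_j$ together with the lengths of the special and heavy blocks add up to $2n$.

There are finitely many skeletons. By Lemma \ref{lem:standard}, the remaining range of summation is semilinear, and it is finite for each $n$. By the same lemma, \eqref{eq:frobenius} and Theorem \ref{thm:plain}, the summand is a multinomial sum. Hence $s_{\tau,r}(n)$ is a multinomial sum, and it is P-recursive by Lemma \ref{lem:precursive}. \qed

\end{document}
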